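# Two-Loop Energy and Leading Logarithms in Spin-$f$ Bose-Einstein Condensates with a Quadratic Zeeman Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the low-density expansion of the ground-state energy of a spinor Bose-Einstein condensate (BEC) beyond the Lee-Huang-Yang (LHY) order. The results hold for arbitrary spin, for any nondegenerate mean-field phase, and with a quadratic Zeeman effect. The full term of order $n^3$ is expressed through short-distance couplings and convergent integrals. The coefficients of $n^3\ln n$, $n^{7/2}\ln n$, and $n^4\ln^2 n$ depend only on the scattering lengths and the Zeeman energy, and they follow from one algebraic formula for the two-loop divergence of a multicomponent Bose field. We evaluate the first coefficient for every spin-1 and spin-2 state, and all three for the polar phases and the zero-field cyclic phase. In the spin-2 nematic phase, the quasi-Nambu-Goldstone modes add infrared logarithms, which we also calculate. The new terms oppose the LHY shift of the cyclic-nematic boundary when the spin interactions are weak, and they displace the uniaxial-biaxial boundary by an amount proportional to $n^{1/6}$.

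## I. INTRODUCTION

The ground-state energy density of a dilute scalar Bose gas is known well past the Bogoliubov order. We set $\hbar$ and the atomic mass to 1 and write

$$x=\sqrt{na^3},\qquad L=\ln(na^3),\qquad \omega=\frac{4\pi}{3}-\sqrt3,$$

where $n$ is the density and $a$ the scattering length. Then

$$\mathcal E=2\pi an^2\Big[1+\frac{128}{15\sqrt\pi}x+(8\omega L+C)x^2+\Big(\frac{512\,\omega}{\sqrt\pi}L+C'\Big)x^3+\cdots\Big].\tag{1}$$

The second term is due to LHY [1], and the first logarithm to Wu and others [2]. Braaten and Nieto [3] traced the logarithm to the running of a three-body coupling and expressed $C$ through that coupling. The second logarithm is given in Ref. [4]. The LHY term has been proved rigorously for scalar gases [5] and for two-component mixtures [6].

Much less has been published for spinor gases. Uchino, Kobayashi, and Ueda [7] obtained the LHY term, phase by phase, for spin 1 and spin 2 with a quadratic Zeeman effect. In the spin-2 nematic phase this term lifts an accidental degeneracy [8] and gives a gap to the quasi-Nambu-Goldstone (quasi-NG) modes [9,10]. It also shifts the spin-2 phase boundaries [11]. Three-body spinor interactions were introduced in Ref. [12]. Mestrom *et al.* [13] computed them for spin 1, including the logarithm in the vacuum amplitude. A recent two-loop study of mixtures [14] omits the sunset diagram, which is the source of the logarithms.

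In this paper we show that, for any spin $f$,

$$\mathcal E=\mathcal E_{\rm MF}+\mathcal E_{\rm LHY}+(\mathcal L_2L+\mathcal C_2)+(\mathcal L_3L+\mathcal C_3)+\mathcal L_4L^2+O(an^2x^4L),\tag{2}$$

where a coefficient with subscript $k$ is of order $an^2x^k$. We determine $\mathcal L_2$, $\mathcal C_2$, $\mathcal L_3$, and $\mathcal L_4$, but not $\mathcal C_3$. The energy is therefore complete through order $n^{7/2}\ln n$, and $\mathcal L_4$ is the leading logarithm of the following order.

We use the effective field theory of Refs. [3,4], together with Weinberg's observation [15] that the renormalization group fixes double logarithms from lower-order divergences. The main new ingredient is Eq. (17), the two-loop divergence for an arbitrary multicomponent potential. As in Refs. [3,4,7], we assume a uniform condensate and work order by order in the loop expansion. We do not claim mathematical bounds on the remainder.

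Section II sets up the expansion, and Sec. III derives the general results. Sections IV and V apply them to spin 1 and spin 2. Section VI treats the quasi-NG modes, and Sec. VII concludes. The appendices contain the integrals, a cross-check, and the spin algebra.

## II. FORMULATION OF THE PROBLEM

We consider spin-$f$ bosons with Zeeman energy $q(f^z)^2$. Their short-range interactions are invariant under parity and under separate rotations of space and spin. The length $a$ denotes the common scale of the range and of the scattering lengths $a_F$. Inelastic collisions are neglected. We let $n\to0$ at fixed interactions and fixed $q/n$, which is the regime of Ref. [7].

The low-energy Euclidean Lagrangian is

$$\psi^\dagger\big(\partial_\tau-\tfrac12\nabla^2\big)\psi+U(\psi)+\text{derivative interactions},\qquad U=U_2+U_3+U_4+\cdots,$$

with

$$U_2=\psi^\dagger\big[q(f^z)^2-\mu\big]\psi+\tfrac12\langle\psi^2|g|\psi^2\rangle,\tag{3}$$

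$$U_3=\tfrac16\langle\psi^3|h|\psi^3\rangle+\tfrac12q\,\langle\psi^2|g'|\psi^2\rangle.\tag{4}$$

Here $\psi^k$ is the $k$-fold tensor power, and $g=\sum_{F\,\rm even}g_F\mathcal P_F$, where $\mathcal P_F$ projects a pair onto total spin $F$. We use dimensional regularization, so that $g_F=4\pi a_F$. The rotationally invariant matrix $h$ is the three-body coupling. The matrix $g'$ describes the change of the two-body coupling with $q$ due to the finite range. Two-body terms containing $\partial_\tau-\mu$ have been removed at this order by a field redefinition.

Consider a vertex with $2N$ fields and derivative dimension $D$, where $\nabla$ counts as 1 and each of $\partial_\tau$, $\mu$, and $q$ counts as 2. Its coefficient scales as $a^{3N+D-5}$. Since $|\psi|^2\sim n$ and $k^2\sim na$, a diagram with $l$ loops contributes

$$an^2x^{\nu},\qquad \nu=l+\sum_{\rm vertices}\big[2(N-2)+D\big].\tag{5}$$

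Thus $U_3$ has order $x^2$. We let $U_4$ collect the nonderivative terms of order $x^4$, including the four-body coupling. All vertices have even order, so overall logarithmic divergences occur only for even $l$. The one- and two-body sectors have none, because they contain only chains of one-loop bubbles.

Let $\psi=\sqrt n\,\zeta$ minimize the mean-field energy at fixed $n$. We assume that this state is stable and that its only flat directions are generated by symmetries. This excludes phase boundaries and the spin-2 nematic phase at $q=0$, which are treated separately. The true NG modes are derivatively coupled. The region $k\ll\sqrt{na}$ therefore contains no scale and produces no logarithm in the energy.

With $\partial_i=\partial/\partial\psi_i$ and $\bar\partial_i=\partial/\partial\bar\psi_i$, define

$$A_{ij}=\bar\partial_i\partial_jU,\quad B_{ij}=\bar\partial_i\bar\partial_jU,\quad S_{ij,k}=\bar\partial_i\bar\partial_j\partial_kU,\quad T_{ijk}=\bar\partial_i\bar\partial_j\bar\partial_kU.\tag{6}$$

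The Bogoliubov Hamiltonian for the fluctuation $\phi$ is

$$\sum_{\mathbf k}\Big[\phi_{\mathbf k}^\dagger(\epsilon_k+A)\phi_{\mathbf k}+\tfrac12\big(\phi^\dagger_{\mathbf k}B\phi^\dagger_{-\mathbf k}+{\rm h.c.}\big)\Big],\qquad \epsilon_k=\frac{k^2}{2}.$$

It is diagonalized by $\phi_{\mathbf k}=u\,b_{\mathbf k}+v\,b^\dagger_{-\mathbf k}$, with energies $E_a(k)$. The symmetric matrix $Z=v\bar u^{-1}$ solves $B+(\epsilon+A)Z+Z(\epsilon+A^T)+Z\bar BZ=0$, so that

$$Z=-\frac{B}{2\epsilon}+\frac{AB+BA^T}{4\epsilon^2}+O(\epsilon^{-3}).\tag{7}$$

Writing $\int_k=\int d^3k/(2\pi)^3$, the one-loop term is

$$\Gamma_1=\frac12\int_k\Big[\sum_aE_a-{\rm tr}(\epsilon+A)+\frac{{\rm tr}\,B\bar B}{2\epsilon}\Big].\tag{8}$$

For $U=U_2$ at the mean-field minimum, $\Gamma_1=\mathcal E_{\rm LHY}$. We need only its first variation, which the Hellmann-Feynman theorem gives as

$$\delta\Gamma_1={\rm tr}(\tilde n\,\delta A)+{\rm Re}\,{\rm tr}(\tilde m\,\delta\bar B),\qquad \tilde n=\int_kvv^\dagger,\quad \tilde m=\int_k\Big(uv^T+\frac{B}{2\epsilon}\Big).\tag{9}$$

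## III. RENORMALIZATION OF THE GROUND-STATE ENERGY

### A. Two-loop diagrams

The energy is the stationary value of $\mu n+U+\Gamma_1+\Gamma_2+\cdots$ with respect to $({\rm Re}\,\psi,{\rm Im}\,\psi,\mu)$. Here $\Gamma_l$ is the sum of the one-particle-irreducible diagrams with $l$ loops.

Let $\mathsf H$ be the Hessian of $\mu n+U_2$ in these variables, inverted on the complement of its flat directions. For two perturbations $\mathcal F$ and $\mathcal G$, define

$$(\mathcal F,\mathcal G)=-\nabla\mathcal F\cdot\mathsf H^{-1}\nabla\mathcal G.\tag{10}$$

A perturbation $\mathcal F$ then changes the stationary value by $\mathcal F+\frac12(\mathcal F,\mathcal F)+\cdots$.

The two-loop term is the sum of a figure-eight diagram and a sunset diagram. For the quartic vertex $g$, the figure-eight is

$$\Gamma_\infty=\tfrac12\langle\tilde m|g|\tilde m\rangle+{\rm tr}\big[g\,(\tilde n\otimes\tilde n)\big].\tag{11}$$

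For any quartic vertex it is a product of one-loop integrals, so it has no logarithmic divergence.

The sunset is the second-order energy of creating three quasiparticles with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$:

$$\Gamma_\ominus=-\frac16\int_{k_1}\int_{k_2}\sum_{abc}\frac{|V_{abc}|^2}{E_a(k_1)+E_b(k_2)+E_c(k_3)}.\tag{12}$$

Substituting the Bogoliubov transformation into the cubic vertices gives $V_{abc}=\bar u_{ia}(k_1)\bar u_{jb}(k_2)\bar u_{kc}(k_3)\mathcal V_{ijk}$, where

$$\begin{aligned}\mathcal V&=T+\mathcal V^{(1)}+\mathcal V^{(2)}+\mathcal V^{(3)}+\bar TZZZ,\\ \mathcal V^{(3)}_{ijk}&=S_{ij,l}Z_{lk}(k_3)+\bar S_{lm,k}Z_{li}(k_1)Z_{mj}(k_2).\end{aligned}\tag{13}$$

The terms $\mathcal V^{(1)}$ and $\mathcal V^{(2)}$ are obtained by permuting the three particles.

### B. Logarithmic divergence

One-loop subdiagrams have only power divergences. The logarithmic divergence of Eq. (12) therefore comes from the part of the integrand of degree $-6$ in the momenta. Since $T=0$ for $U_2$, we need this part only to first order in $T$. To that order, the corrections of relative size $B^2/\epsilon^2$ to $u$ and $E_a$ do not contribute.

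We may thus replace the denominator by the operator $E+A_1+A_2+A_3$. Here $E=\epsilon_1+\epsilon_2+\epsilon_3$, and $A_r$ acts on the $r$th index. Define the three-particle vectors

$$X_{ijk}=S_{ij,l}B_{lk},\quad X'_{ijk}=S_{ij,l}(AB+BA^T)_{lk},\quad Y_{ijk}=\bar S_{lm,k}B_{li}B_{mj},\tag{14}$$

and let $\Pi$ exchange particles 1 and 3. Inserting Eq. (7) and using the permutation symmetry of the integral, we find that the terms of degree $-6$ are

$$-\frac{\langle X|X\rangle}{8\epsilon_3^2E}-\frac{\langle X|\Pi|X\rangle}{4\epsilon_1\epsilon_2E}-{\rm Re}\Big[\frac{\langle T|X'\rangle}{4\epsilon_3^2E}+\frac{\langle T|A_1+A_2+A_3|X\rangle}{2\epsilon_3E^2}+\frac{\langle T|Y\rangle}{4\epsilon_1\epsilon_2E}\Big].\tag{15}$$

With a cutoff $\Lambda$, the integrals of $1/(\epsilon_3^2E)$, $1/(\epsilon_1\epsilon_2E)$, and $1/(\epsilon_3E^2)$ contain $\ln\Lambda$ with the respective coefficients (Appendix A)

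$$I_1=-\frac{\sqrt3}{4\pi^3},\qquad I_2=\frac1{6\pi^2},\qquad I_3=\frac{\sqrt3}{12\pi^3}.\tag{16}$$

The divergence is therefore $-2\beta[U]\ln\Lambda$, where

$$\boxed{\begin{aligned}64\pi^3\beta[U]={}&\langle X|\tfrac{4\pi}{3}\Pi-\sqrt3|X\rangle\\&+{\rm Re}\,\big\langle T\big|\tfrac{4\pi}{3}Y+\tfrac{4}{\sqrt3}(A_1+A_2+A_3)X-2\sqrt3\,X'\big\rangle+O(T^2).\end{aligned}}\tag{17}$$

Adding a multiple of the identity to $A$ leaves this expression unchanged, so $\mu$ drops out. For $U=U_2$ we have $X=2g_{12}g_{23}\psi^3$, where $g_{rs}$ acts on particles $r$ and $s$. Hence

$$\mathcal W\equiv\beta[U_2]=\frac{\langle\psi^3|\hat W|\psi^3\rangle}{16\pi^3},\qquad \hat W=g_{23}g_{12}\big(\tfrac{4\pi}{3}\Pi-\sqrt3\big)g_{12}g_{23}.\tag{18}$$

This is a rotationally invariant three-body potential, independent of $q$, and it renormalizes $h$.

### C. Energy beyond the LHY order

Let $\kappa$ be the renormalization scale and $\ell=\ln(\kappa^2a^2)$. A prime on a functional denotes its first variation about $U_2$ at fixed $\psi$ and $\mu$. For example, $\beta'[\mathcal F]=\partial_\xi\beta[U_2+\xi\mathcal F]|_{\xi=0}$.

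By Eq. (5), divergences of order $x^4$ come from two sources: four-loop diagrams made of $g$, and two-loop diagrams with one vertex of order $x^2$. Among the couplings in these diagrams, only $h$ depends on $\kappa$. The independence of the effective action from $\kappa$ thus requires

$$\frac{dU_3}{d\ell}=\mathcal W,\qquad \frac{dU_4}{d\ell}=\beta'[U_3]+(\text{terms independent of }\ell).$$

Now choose $\kappa^2=na$, so that $\ell=L$. The loop integrals then contain no large logarithms, and

$$U_3=U_3|_{\kappa=1/a}+\mathcal WL,\qquad U_4=\tfrac12\beta'[\mathcal W]L^2+O(L).$$

A term $x^2L$ needs one $U_3$ and no loop. A term $x^3L$ needs one $U_3$ and one loop. A term $x^4L^2$ needs either $U_4$ or two factors of $U_3$, and no loop. Collecting these terms gives our main result:

$$\boxed{\mathcal L_2=\mathcal W,\qquad \mathcal L_3=\Gamma_1'[\mathcal W]+(\Gamma_1,\mathcal W),\qquad \mathcal L_4=\tfrac12\beta'[\mathcal W]+\tfrac12(\mathcal W,\mathcal W).}\tag{19}$$

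All quantities are evaluated at the mean-field minimum. They involve only $g$, $q$, and $n$. The coefficients $\mathcal L_2$ and $\mathcal L_4$ require no integration. The coefficient $\mathcal L_3$ is the derivative of the LHY energy of the potential $U_2+\xi\mathcal W$, taken at its own minimum, with respect to $\xi$.

The remaining term of order $n^3$ is

$$\mathcal C_2=U_3|_{\kappa=1/a}+\Gamma_\infty+\Gamma_\ominus^{\rm ren}+\tfrac12(\Gamma_1,\Gamma_1).\tag{20}$$

To write the renormalized sunset directly in three dimensions, set $T=0$ and replace $|V|^2$ by $3\,{\rm Re}\,\bar V^{(3)}V$, as the permutation symmetry allows. With $\mathbf p=(\mathbf k_1-\mathbf k_2)/2$,

$$\Gamma_\ominus^{\rm ren}=\lim_{\Lambda\to\infty}\Bigg\{2\mathcal W\ln\frac{\Lambda}{\sqrt{na}}-\frac12\int_{k_3<\Lambda}\int_p\Big[{\rm Re}\sum_{abc}\frac{\bar V^{(3)}_{abc}V_{abc}}{E_a+E_b+E_c}-\frac{\|Sv(k_3)\|^2}{p^2}\Big]\Bigg\},\tag{21}$$

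where $\|Sv\|^2=\sum_{ijc}|S_{ij,l}v_{lc}|^2$. The subtraction is the usual renormalization of $g$, and it makes the bracket decay as $p^{-4}$. The limit then exists by Eq. (15).

Equation (21) fixes our convention for $h$. Another convention shifts $h$ by a constant of order $g^4$ and does not affect Eq. (19). The pressure $n\partial_n\mathcal E-\mathcal E$ and the squared sound velocity $n\partial_n^2\mathcal E$ follow, to the same relative orders, by differentiation at fixed $q$.

### D. Three-body channels

For $f\le2$, each allowed total spin $J$ occurs once among the symmetric three-particle states. Let $p_F$ be the probability that a given pair has spin $F$ in the state $|J\rangle$. These probabilities are fixed by normalization and by two conditions. The first is

$$b_J\equiv\langle J|\mathbf f_1\cdot\mathbf f_2|J\rangle=\tfrac16\big[J(J+1)-3f(f+1)\big].$$

The second is that $p_0$ vanishes unless $J=f$. In that case $|J\rangle$ is a symmetrized singlet pair plus one atom, and $p_0=\frac13[1+2/(2f+1)]$.

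| $f$ | $J$ | $p_0$ | $p_2$ | $p_4$ |
|---|---|---|---|---|
| 1 | 1 | 5/9 | 4/9 | – |
| 1 | 3 | 0 | 1 | – |
| 2 | 0 | 0 | 1 | 0 |
| 2 | 2 | 7/15 | 4/21 | 12/35 |
| 2 | 3 | 0 | 5/7 | 2/7 |
| 2 | 4 | 0 | 11/21 | 10/21 |
| 2 | 6 | 0 | 0 | 1 |

Between states symmetric in particles 1 and 2, $\Pi$ acts as $\frac32\mathcal P_{\rm sym}-\frac12$, where $\mathcal P_{\rm sym}$ projects onto fully symmetric states. Write $\langle g^k\rangle=\sum_Fp_Fg_F^k$. Then $g_{12}g_{23}|J\rangle=\frac12g_{12}(3\langle g\rangle-g_{12})|J\rangle$, and $w_J=\langle J|\hat W|J\rangle$ becomes

$$w_J=\frac\pi2\big(3\langle g\rangle^2-\langle g^2\rangle\big)^2-\frac14\Big(\frac{2\pi}{3}+\sqrt3\Big)\big\langle g^2(3\langle g\rangle-g)^2\big\rangle.\tag{22}$$

If $\lambda_J$ is the weight of total spin $J$ in $\zeta^3$, then

$$\mathcal L_2=\frac{n^3W}{16\pi^3},\qquad W=\sum_J\lambda_Jw_J.\tag{23}$$

Equation (22) can be compared with Ref. [13]. For $f=J=1$ it gives $(\frac{20\pi}{729}-\frac{5\sqrt3}{81})g_0^4$ when $g_2=0$, and $(\frac{2\pi}{729}-\frac{\sqrt3}{81})g_2^4$ when $g_0=0$. After multiplication by the scalar conversion factor $192\pi/(4\pi)^4$, these are exactly the logarithmic coefficients in Eqs. (19) and (20) of that work.

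## IV. SPIN-1 BEC

Let $c_0=(g_0+2g_2)/3$ and $c_1=(g_2-g_0)/3$. The singlet probability of a pair is $\frac13(1-\langle\mathbf f\rangle^2)=\frac59\lambda_1$. Hence

$$W=W_P+(W_F-W_P)\langle\mathbf f\rangle^2,\qquad W_F=\omega(c_0+c_1)^4,\tag{24}$$

$$W_P=\omega c_0^4+c_1^2\Big[\frac{2\pi}{3}(c_0+c_1)(5c_0+c_1)-\sqrt3\,(3c_0^2+2c_0c_1+c_1^2)\Big].\tag{25}$$

This gives $\mathcal L_2$ in every phase. The value of $\langle\mathbf f\rangle^2$ is 1 in the ferromagnetic phase, 0 in the polar phases, and $1-(q/2nc_1)^2$ in the broken-axisymmetry phase [7].

### A. Ferromagnetic phase

For any $f$, a fully polarized gas is a scalar gas with scattering length $a=a_{2f}$. Equation (19) reproduces both logarithms of Eq. (1). It also gives the next term in the bracket, $32\omega(22\pi-15\sqrt3)x^4L^2$.

### B. Polar phases

Here $\zeta=(0,1,0)$ for $q>0$, and $\zeta=(1,0,1)/\sqrt2$ for $q<0$. The two spin modes have Zeeman offsets $(q_1,q_2)=(q,q)$ in the first case and $(0,-q)$ in the second. Define

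$$t_0=\frac{3W_P}{8\pi^3},\qquad t_1=\frac{W_F-W_P}{8\pi^3}.$$

Adding $\xi\mathcal W$ leaves $\zeta$ stationary, so $(\mathcal W,\mathcal W)=0$. In the Bogoliubov Hamiltonian it replaces $c_i$ by $c_i+\xi nt_i$. Therefore

$$\mathcal L_3=n\Big(t_0\frac{\partial}{\partial c_0}+t_1\frac{\partial}{\partial c_1}\Big)\mathcal E_{\rm LHY},\tag{26}$$

where $\mathcal E_{\rm LHY}$ is the $q$-dependent expression of Ref. [7]. Evaluating Eq. (17) as in Appendix B gives

$$\mathcal L_4=\frac{n^4}{128\pi^3}\Big[\Xi\,c_0^3t_0+K(c_1,q_1/n)+K(c_1,q_2/n)\Big],\qquad \Xi=\frac{88\pi}{3}-20\sqrt3,\tag{27}$$

with

$$\begin{aligned}K(m,\Delta)={}&t_0m^2\Big[\tfrac{8\pi}{3}(5c_0+3m)-4\sqrt3\,(3c_0+m)\Big]\\&+t_1m\Big[\tfrac{8\pi}{3}(7c_0^2+14c_0m+4m^2)-\tfrac4{\sqrt3}(14c_0^2+8c_0m+11m^2)+\tfrac8{\sqrt3}(c_0-m)\Delta\Big].\end{aligned}\tag{28}$$

## V. SPIN-2 BEC

As in Ref. [7], let $c_0=(4g_2+3g_4)/7$, $c_1=(g_4-g_2)/7$, and $c_2=(7g_0-10g_2+3g_4)/35$. Represent $\zeta$ by a traceless symmetric $3\times3$ matrix $Q$ with ${\rm tr}\,Q\bar Q=1$, and set $\theta_k=|{\rm tr}\,Q^k|^2$. For any spinor,

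$$\lambda_0=\tfrac{12}{35}\theta_3,\qquad\lambda_2=\tfrac37\theta_2,\qquad\lambda_6=\sum_{k=0}^{12}\binom{12}{k}^{-1}|C_k|^2,\tag{29}$$

where $\sum_kC_kz^k=\big[\sum_m\binom{4}{2-m}^{1/2}\zeta_mz^{2-m}\big]^3$.

The first relation holds because the cubic invariant is unique and $\lambda_0=2/35$ in the $m=0$ state. The second follows from the pair-singlet probability, $\theta_2/5=\frac7{15}\lambda_2$. The third is the polynomial representation of the maximal-spin component. The sum rules $\sum\lambda_J=1$ and $\sum b_J\lambda_J=\langle\mathbf f\rangle^2$ then fix $\lambda_3$ and $\lambda_4$.

This determines $\mathcal L_2$ for every spin-2 state. For two families the values of $385\lambda_J$ are as follows.

| $J$ | Unmagnetized states | States in the span of $m=2,-1$, with $s=\langle f^z\rangle$ |
|---|---|---|
| 0 | $132\theta_3$ | $44-33s^2+11s^3$ |
| 2 | $165\theta_2$ | $0$ |
| 3 | $308-231\theta_2-462\theta_3$ | $154-\frac{77}{2}s^2$ |
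| 4 | $45\theta_2+378\theta_3$ | $126+\frac{21}{2}s^2-21s^3$ |
| 6 | $77+21\theta_2-48\theta_3$ | $61+61s^2+10s^3$ |

The ferromagnetic phase has $s=2$, and the mixed phase has $s=-q/(nc_1)$. The cyclic phase has $\theta_2=r^2$ and $\theta_3=(1+r)(2-r)^2/12$, with $r=2q/(nc_2)$. The nematic spinor $(\sin\eta/\sqrt2,0,\cos\eta,0,\sin\eta/\sqrt2)$ has $\theta_2=1$ and $\theta_3=\frac16\cos^23\eta$. It is uniaxial (UN) at $\eta=0$ and biaxial (BN) at $\eta=\pi/2$.

### A. Cyclic phase

At $q=0$, Eqs. (22) and (23) give

$$W_C=\omega c_0^4+(20\pi-18\sqrt3)c_0^2c_1^2+24(2\pi-\sqrt3)c_0c_1^3+(80\pi-84\sqrt3)c_1^4.\tag{30}$$

The higher coefficients involve four components of the tensor $T$ of $\mathcal W$ (Appendix B):

$$\begin{aligned}t_0&=\frac{3W_C}{8\pi^3},&t_1&=\frac{-66w_0-77w_3+21w_4+122w_6}{3080\pi^3},\\t_2&=\frac{66w_0-77w_3-21w_4+32w_6}{3080\pi^3},\quad&t_3&=\frac{3\sqrt6\,(11w_0-21w_4+10w_6)}{3080\pi^3}.\end{aligned}\tag{31}$$

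The LHY energy is $\frac8{15\pi^2}n^{5/2}[c_0^{5/2}+3(2c_1)^{5/2}]$. The perturbation $\xi\mathcal W$ shifts $c_0$ by $\xi nt_0$ and $2c_1$ by $\xi nt_1$, and it leaves $\zeta$ stationary by symmetry. Thus

$$\mathcal L_3=\frac{4n^{7/2}}{3\pi^2}\Big[c_0^{3/2}t_0+3(2c_1)^{3/2}t_1\Big].\tag{32}$$

With $K$ from Eq. (28), evaluated with the present $c_0$, $t_0$, and $t_1$,

$$\begin{aligned}\mathcal L_4=\frac{n^4}{128\pi^3}\Big\{&\Xi\,c_0^3t_0+3K(2c_1,0)+32(16\pi-15\sqrt3)c_1^3t_1+48\sqrt6\,(2\pi-\sqrt3)c_1^3t_3\\&+32c_1^2\big[\pi(4c_1-c_2)-\sqrt3\,(5c_1-2c_2)\big]t_2\Big\}.\end{aligned}\tag{33}$$

The singlet scattering length $a_0$ is absent from $\mathcal E_{\rm MF}$, $\mathcal E_{\rm LHY}$, $\mathcal L_2$, and $\mathcal L_3$. It appears in $\mathcal L_4$ through $c_2$.

### B. Nematic phase

For $q\neq0$, Eq. (19) applies directly to the UN and BN phases. For $q=0$, the mean-field energy is independent of $\eta$, and the LHY term selects UN for $c_1>0$ and BN for $c_1<0$ [8].

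By the table, a three-body potential with eigenvalues $h_J$ depends on $\eta$ through the term $n^3h_*\cos6\eta/72$, where

$$h_*=\tfrac6{385}\,(22h_0-77h_3+63h_4-8h_6).\tag{34}$$

This combination annihilates $1$, $b_J$, and $b_J^2$. It maps $b_J^3$ to $-16$ and $b_J^4$ to $-16/3$.

For $J\ne2$, the $w_J$ are the values of a single polynomial in $G=c_0+c_1b_J$. Its two highest terms are $\frac{9\pi}2G^4-\frac94(2\pi+\sqrt3)(2c_0+c_1)G^3$. The $\eta$-dependent part of $\mathcal L_2L$ is therefore

$$-\frac{n^3c_1^3}{16\pi^3}\Big[6(2\pi-\sqrt3)c_0-(4\pi+3\sqrt3)c_1\Big]L\cos6\eta.\tag{35}$$

Since $L<0$, this term opposes the LHY selection whenever $c_0\gg|c_1|$.

### C. Phase boundaries at $q=0$

*Cyclic-nematic boundary.* The mean-field boundary is $c_2=0$ with $c_1>0$. The UN energy exceeds the cyclic energy by $n^2c_2/2$ at the mean-field level. At $c_2=0$, the LHY difference is $\frac8{15\pi^2}(nc_1)^{5/2}(18\sqrt3-12\sqrt2)$, and Eq. (22) gives

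$$W_{UN}-W_C=(10\pi-9\sqrt3)c_0^2c_1^2+30(2\pi-\sqrt3)c_0c_1^3+(10\pi-51\sqrt3)c_1^4.$$

The modes that soften at this boundary have energies of order $x\mu$. Their nonanalytic contribution is of relative order $x^{7/2}$ and can be dropped. Equating the two energies yields

$$c_2^*=-\frac{32(3\sqrt3-2\sqrt2)}{5\pi^2}\,n^{1/2}c_1^{5/2}-\frac{nL}{8\pi^3}(W_{UN}-W_C)+O(n).\tag{36}$$

The first term agrees with Ref. [11]. For $c_1\ll c_0=4\pi a$, the second has the opposite sign and relative size $1.85\,x|L|\sqrt{c_0/c_1}$. This is about $0.7$ for $na^3=10^{-5}$ and $c_0/c_1=100$. At such parameters the LHY term alone does not give the shift reliably, and a quantitative value requires $\mathcal C_2$ as well.

*Uniaxial-biaxial boundary.* The $\eta$-dependent LHY energy is $\frac8{15\pi^2}n^{5/2}\sum_{j=0}^2[4c_1\sin^2(\eta+j\pi/3)-c_2]^{5/2}$ [7,8]. Its anisotropy begins at third order in $c_1$.

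At $c_1=0$, the potential $U_2$ and all loops built from it are $SO(5)$ invariant. The three-body coupling need not be, because $a_2=a_4$ does not force the interactions in these two channels to coincide. For small $c_1$, the leading anisotropy is thus

$$\Big[-\frac{n^{5/2}c_1^3}{\pi^2\sqrt{|c_2|}}+\frac{n^3h_*}{72}\Big]\cos6\eta,$$

where $h_*$ is evaluated at $c_1=0$ and does not run there. As $n\to0$, the selected state changes at

$$c_1^*\simeq\Big(\frac{\pi^2h_*}{72}\Big)^{1/3}\big(n|c_2|\big)^{1/6}.\tag{37}$$

That sextic terms distinguish nematic states is familiar from Ginzburg-Landau theory [16]. Equation (37) shows that, for $h_*\ne0$, the resulting displacement is parametrically larger than the $n^{1/2}$ shifts of the LHY theory. The boundary $c_1=0$ obtained in Refs. [7,8,11] is exact if the full Hamiltonian is $SO(5)$ symmetric there.

## VI. CONTRIBUTION OF THE QUASI-NAMBU-GOLDSTONE MODES

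We return to the nematic phase at $q=0$, with $c_1\neq0$ fixed. It has $N_q=2$ quasi-NG modes in the UN state and $N_q=1$ in the BN state [7,9]. The gradients in Eq. (10) vanish along these directions by symmetry. Equations (19) and (20) therefore still give the contribution from momenta of order $\sqrt{na}$. However, the quasi-NG gap introduces a second scale.

The effective potential gives each of these modes a stiffness

$$\delta=\frac{\partial_\eta^2\mathcal E}{2n}=\delta_1+\delta_2L+O(x^2\mu),\qquad\delta_1=\frac{\partial_\eta^2\mathcal E_{\rm LHY}}{2n},\quad\delta_2=\frac{\partial_\eta^2\mathcal W}{2n}.$$

The derivatives are taken at the selected state. The term $\delta_1$ produces the known gap [10], and $\delta_2$ follows from Eq. (35).

At small $k$ the dispersion is $E^2=2n|c_2|(\epsilon_k+\delta)$. Expand its zero-point energy to second order in $\delta$ and integrate over $\delta\ll\epsilon_k\ll n|c_2|$. The result is a logarithm of the Coleman-Weinberg type [17],

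$$\frac{N_q\sqrt{n|c_2|}}{16\pi^2}\,\delta^2\ln\frac{\delta}{n|c_2|}.\tag{38}$$

Since $\delta\sim x\mu$, the logarithm equals $L/2+O(1)$.

No other correction matters at our accuracy. The velocity receives a relative correction of order $x$ without a logarithm, which affects only the term $x^4L$. Each further loop at the gap scale costs a factor $\langle\delta\eta^2\rangle\sim\delta\sqrt{n|c_2|}/n\sim x^2$, up to logarithms.

In the nematic phase at zero field, one must therefore add to Eq. (19)

$$\mathcal L_3^{\rm qNG}=\frac{N_q\sqrt{n|c_2|}}{32\pi^2}\,\delta_1^2,\qquad\mathcal L_4^{\rm qNG}=\frac{N_q\sqrt{n|c_2|}}{16\pi^2}\,\delta_1\delta_2.\tag{39}$$

The second term is the product of an infrared and an ultraviolet logarithm. Neither term has a counterpart in the scalar gas.

## VII. SUMMARY AND CONCLUDING REMARKS

Equations (17)–(21) give the ground-state energy of a spinor BEC through order $n^{7/2}\ln n$, together with the coefficient of $n^4\ln^2n$. They apply to any spin and any nondegenerate phase, with a quadratic Zeeman effect. Equation (39) extends them to the degenerate spin-2 nematic phase. All three logarithms are fixed by the parameters that already enter the LHY term. Short-distance physics first appears in $\mathcal C_2$, and it can move the uniaxial-biaxial boundary by an amount of order $n^{1/6}$.

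We have not evaluated the integral in Eq. (21) numerically, nor converted $h$ to the scattering hypervolumes of Ref. [13]. The terms $n^{7/2}$ and $n^4\ln n$ require three- and four-loop calculations and remain open. The spin-2 combination $h_*$ is a natural target for few-body calculations, because it decides the nematic order when $a_2$ and $a_4$ are close.

## APPENDIX A: INTEGRALS AND A CROSS-CHECK

### 1. Logarithmic integrals

In Jacobi coordinates, $E=p^2+\frac34k_3^2$. With the power divergence removed,

$$\int_p\frac1E=-\frac{\sqrt3\,k_3}{8\pi},\qquad\int_p\frac1{E^2}=\frac1{4\sqrt3\,\pi k_3}.$$

The remaining integrals over $k_3$ give $I_1$ and $I_3$. For $I_2$, use $E=k_1^2+k_2^2+\mathbf k_1\cdot\mathbf k_2$, integrate over the angles, and put $z=k_2/k_1$:

$$I_2=\frac1{2\pi^4}\int_0^\infty\frac{dz}{z}\ln\frac{1+z+z^2}{1-z+z^2}=\frac1{2\pi^4}\cdot\frac{\pi^2}{3}.$$

### 2. Density-phase variables

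The part of Eq. (17) linear in $T$ can be checked in different field variables. Take a scalar gas or a symmetric two-component mixture, at $n=1$, with a potential that depends only on the densities. Its modes have $E_i=\epsilon_ir_i$, where $r_i=\sqrt{1+2m_i/\epsilon_i}$. In density-phase variables, the nonzero three-quasiparticle amplitudes are

$$V=\frac{y+\mathcal N/4}{\sqrt{r_1r_2r_3}},\qquad\mathcal N=\sum_{i<j}\mathbf k_i\cdot\mathbf k_j\,(1+r_ir_j),$$

where $y$ is the third derivative of $U$ with respect to the three mode densities.

Let $\Sigma=\sum E_i$, and let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials of the $m_i$. From $\mathbf k_1\cdot\mathbf k_2=\epsilon_3-\epsilon_1-\epsilon_2$ we obtain

$$\frac{\mathcal N}{r_1r_2r_3\Sigma}=\frac2\Sigma\Big[\frac{\sigma_1}{r_1r_2r_3}-\sum_i\frac{m_i}{r_i}\Big]+1-\sum_{i<j}\frac1{r_ir_j}.$$

The last two terms factorize and have no logarithm. The first contains $\ln\Lambda$ with coefficient $3(\sigma_1\sigma_2-3\sigma_3)I_1+2\sigma_1\sigma_2(I_2+2I_3)$. Each ordered triple of modes thus adds to $64\pi^3\beta$ the amount

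$$\frac y3\Big[\Big(\frac{8\pi}{3}-\frac{10}{\sqrt3}\Big)\sigma_1\sigma_2+18\sqrt3\,\sigma_3\Big].$$

For three density modes, $y=t_0$ and this equals $(8\pi-4\sqrt3)c_0^3t_0$. Adding the variation $t_0\partial_{c_0}(4\omega c_0^4)$ of the two-body result reproduces $\Xi c_0^3t_0$.

For one density mode and two spin modes, $y=t_1$ and there are three orderings. The two-body result is $m^2[\frac{4\pi}3(5c_0^2+6c_0m+m^2)-\sqrt3(6c_0^2+4c_0m+2m^2)]$. Adding its variation under $t_0\partial_{c_0}+t_1\partial_m$ reproduces $K(m,0)$.

## APPENDIX B: DERIVATION OF $\mathcal L_4$ IN THE POLAR AND CYCLIC PHASES

Set $n=1$. In both phases $A$ and $B$ are diagonal in the bases given below, so Eq. (17) splits into contributions from unordered triples of indices. A triple $(iii)$ contributes

$$\omega(S_{ii,i}B_i)^2+\tfrac{4\pi}3T_{iii}S_{ii,i}B_i^2.\tag{B1}$$

A triple of three distinct equivalent modes contributes six times the same expression. For a triple $(ijj)$, put $X_1=S_{jj,i}B_i$ and $X_2=S_{ij,j}B_j$. Its contribution is

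$$\begin{aligned}&\tfrac{4\pi}3(2X_1X_2+X_2^2)-\sqrt3\,(X_1^2+2X_2^2)\\&\quad+T_{ijj}\Big[\tfrac{4\pi}3\big(S_{jj,i}B_j^2+2S_{ij,j}B_iB_j\big)+\tfrac8{\sqrt3}(A_j-A_i)(X_1-X_2)\Big].\end{aligned}\tag{B2}$$

### 1. Polar phases

In the Cartesian basis,

$$\mathcal W=\tfrac16t_0|\psi|^6+\tfrac12t_1|\psi|^2\big(|\psi|^4-|\psi\cdot\psi|^2\big).$$

Take $e_0=\zeta$ real, and let $e_j$ be $i$ times the other two real eigenvectors of $(f^z)^2$. Differentiating $U_2+\xi\mathcal W$ gives the following components, with $m=c_1$ and $\Delta=q_j$:

$$\begin{aligned}(000):\quad&B_0=c_0+\xi t_0,\quad S_{00,0}=2c_0+3\xi t_0,\quad T_{000}=\xi t_0;\\(0jj):\quad&B_j=m+\xi t_1,\quad S_{jj,0}=2m+3\xi t_1,\quad S_{0j,j}=c_0+m+\xi(t_0+2t_1),\\&T_{0jj}=\xi t_1,\quad A_j-A_0=\Delta+m-c_0+O(\xi).\end{aligned}$$

The terms linear in $\xi$ in Eqs. (B1) and (B2) are $\Xi c_0^3t_0$ and $K(m,\Delta)$. This gives Eq. (27).

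### 2. Cyclic phase

Use the basis $e_0=\zeta$, its time reverse $e_p$, and $e_a=f^a\zeta/\sqrt2$ for the three twofold axes $a=x,y,z$ of the tetrahedron. For a suitable orientation of the axes,

$$f^ae_a=\sqrt2\,(e_0+\varpi_ae_p),\qquad f^xe_y=\tfrac{\sqrt3+i}2e_z,\qquad f^ye_x=\tfrac{\sqrt3-i}2e_z,$$

together with cyclic permutations. The $\varpi_a$ are unit phases, which cancel in Eq. (17) and are suppressed below.

Tetrahedral symmetry allows only the components $t_0=T_{000}$, $t_1=T_{0aa}$, $t_2=T_{paa}$, $t_3=T_{xyz}$, and $T_{ppp}$ for $\mathcal W$. The last does not enter Eq. (17), because $B_p=0$. Gauge and rotational invariance imply

$$S_{ij,l}\psi_l=2B_{ij}+T_{ijl}\bar\psi_l,\qquad S_{ij,l}(f^a\psi)_l=\big[(f^a_1+f^a_2)B\big]_{ij}+T_{ijl}\overline{(f^a\psi)_l}.$$

Also, the contribution of $\mathcal W$ to $B_{ij}$ is $T_{ijl}\bar\psi_l$.

These identities show that the triples $(000)$ and $(0aa)$ have the polar form, with $m=2c_1$ and $\Delta=0$. Together with direct evaluation of $A$ and $S_{aa,p}$ from $U_2$, they give the remaining triples:

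$$\begin{aligned}(paa):\quad&S_{pa,a}=2c_1+\xi(t_1+t_2),\quad T_{paa}=\xi t_2,\\&S_{aa,p}=4c_1-2c_2+O(\xi),\quad A_a-A_p=2c_1-2c_2+O(\xi);\\(xyz):\quad&S_{xy,z}=\sqrt6\,c_1+\xi\big(\sqrt{3/2}\,t_1+t_3\big),\quad T_{xyz}=\xi t_3.\end{aligned}$$

Inserting these into Eqs. (B1) and (B2) gives Eq. (33).

It remains to find the $t_i$. The span of $e_0$ and $e_x+e_y+e_z$ is the second family in the table of Sec. V. On it,

$$\mathcal W=\tfrac16\big(t_0+\tfrac32t_1s^2+t_3s^3/\sqrt6\big),$$

and comparison with the table yields $t_0$, $t_1$, and $t_3$.

For $t_2$, take the vector $X$ of the auxiliary interaction $c_0=c_2=0$, $c_1=1$. Evaluating its overlap with $T$ in components and in channels gives

$$24(t_1+t_2)+12\sqrt6\,t_3=\frac{3}{8\pi^3}\sum_J\lambda_Jw_J\,(3b_J^2-b_J-12).$$

This completes the derivation of Eq. (31).
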